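\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[hmargin=28mm,top=21mm,bottom=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ev}{\operatorname{ev}}
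\newcommand{\eps}{\varepsilon}
\newcommand{\hL}[2]{H^{#1,#2}_{(2)}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.7em,topsep=.4em,itemsep=.1em}
\title[Diagonal $L^2$ Dolbeault cohomology in flag manifolds]{Diagonal $L^2$ Dolbeault cohomology of pseudoconvex domains in flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Takakura proved that a pseudoconvex domain in $\PP^n$ has no $L^2$ Dolbeault cohomology in positive diagonal bidegrees if and only if its complement is not locally polar. We show that this theorem holds on a compact homogeneous Kähler manifold exactly when the second Betti number is one. More generally, for a pseudoconvex domain with arbitrary boundary in any flag manifold $G/P$, the cohomology in bidegree $(p,p)$ is nonzero precisely for $0\le p\le d$, where $d$ is the fibre dimension of a homogeneous fibration. The value $d=\dim G/P$ characterizes polar complements.
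\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a holomorphic vector bundle on a compact complex manifold $M$, and let $\Omega\subset M$ be open. We let $\db$ act on all square-integrable $F$-valued $(0,q)$-forms on $\Omega$ whose distributional $\db$ is square-integrable. The cohomology of this complex, with no closure taken, is written $H^q_{(2)}(\Omega,F)$. Put
\[
 A^2(\Omega,F)=H^0_{(2)}(\Omega,F),\qquad A^2(\Omega)=A^2(\Omega,\cO),\qquad
 \hL pq(\Omega)=H^q_{(2)}(\Omega,\textstyle\bigwedge^pT^*_M).
\]
Norms come from smooth metrics defined on all of $M$, so these spaces do not depend on the metrics. We call $\Omega$ \emph{pseudoconvex} if it is locally Stein at each boundary point. A set is \emph{locally polar} (\emph{locally pluripolar}) if, in local coordinates, it lies in the $-\infty$ locus of a subharmonic (plurisubharmonic) function that is not identically $-\infty$.

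The following is known for a pseudoconvex domain $\Omega\subsetneq\PP^n$.
\begin{enumerate}
\item All groups with $q>0$ vanish if the boundary is $C^2$, by Henkin and Iordan \cite{HI}, or Lipschitz, by Fu and Shaw \cite{FS}.
\item Without regularity, the groups with $p>q$ can be infinite-dimensional, as Shaw \cite{Shaw} and J.~Chen \cite{Chen} showed. Chen also answered a question of Shaw by proving that $\hL11$ vanishes on the projective Hartogs triangles.
\item Takakura \cite{Tak} proved, for arbitrary boundary, that $\hL pq(\Omega)=0$ for $p<q$. His main theorem says that, for each $p\ge1$, the group $\hL pp(\Omega)$ vanishes if and only if $\PP^n\setminus\Omega$ is not locally polar.
\end{enumerate}
The proofs in \cite{Chen,Tak} rest on an explicit formula for the Fubini--Study curvature operator. In \cite{Tak} its kernel in bidegree $(p,p)$ is a line, and this reduces the problem to a scalar Poisson equation.

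We determine how far Takakura's theorem extends among homogeneous manifolds. A \emph{flag manifold} is a quotient $X=G/P$ of a complex semisimple group by a proper parabolic subgroup. Its \emph{homogeneous fibrations} are the maps $G/P\to G/Q$ with $P\subset Q\subset G$. The identity and the constant map are included, and they are the only ones precisely when $b_2(X)=1$.

\begin{theorem}\label{thm:main}
Let $X$ be a flag manifold of dimension $n$, let $\Omega\subsetneq X$ be a pseudoconvex domain, and let $K=X\setminus\Omega$.
\begin{enumerate}
\item $\hL pq(\Omega)=0$ for $p<q$.
\item For every $p$, multiplication $A^2(\Omega)\otimes H^{p,p}(X)\to\hL pp(\Omega)$ is surjective.
\item There is a homogeneous fibration of $X$ with a fibre contained in $\overline\Omega$ such that, if $d=d(\Omega)$ is its fibre dimension,
\[
 \hL pp(\Omega)\ne0\quad\Longleftrightarrow\quad 0\le p\le d .
\]
\item $d=n$ if and only if $K$ is locally polar, if and only if $K$ is locally pluripolar.
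\end{enumerate}
Conversely, the fibre dimension of every homogeneous fibration of $X$ equals $d(\Omega)$ for some Stein domain $\Omega$.
\end{theorem}

When $b_2(X)=1$, the only possible values of $d$ are $0$ and $n$. This gives the following result for all Grassmannians, all quadrics of dimension at least three, and all other quotients by maximal parabolic subgroups, symmetric or not. The case $X=\PP^n$ is \cite[Theorem~1.1]{Tak}.

\begin{corollary}\label{cor:one}
If $b_2(X)=1$, each of the following implies the others:
\begin{enumerate}
\item $K$ is not locally polar;
\item $K$ is not locally pluripolar;
\item at least one of the groups $\hL pp(\Omega)$, $1\le p\le n$, is zero;
\item all of these groups are zero.
\end{enumerate}
\end{corollary}

We also find the exact range of the polar criterion on every compact connected homogeneous Kähler manifold $M$ of dimension $n\ge1$. If $M$ is a flag manifold, let $m(M)$ be the largest fibre dimension of a nonconstant homogeneous fibration. Otherwise put $m(M)=n-1$.

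\begin{corollary}\label{cor:range}
Fix $1\le p\le n$. The equivalence
\[
 \hL pp(\Omega)=0\quad\Longleftrightarrow\quad M\setminus\Omega\text{ is not locally polar}
\]
holds for all pseudoconvex domains $\Omega\subsetneq M$ if and only if $p>m(M)$. It holds for all $p$ at once if and only if $b_2(M)=1$.
\end{corollary}

We make no claim about $p>q$. When $b_2(X)>1$, we do not give a capacity formula that selects $d(\Omega)$ among the possible values below $n$.

Part (i) of the theorem is an $L^2$ version of Broer's vanishing theorem on $X$ itself \cite{Bro}. We use the Koszul resolution behind that theorem (see also \cite{Bri}), which turns the diagonal groups into a division problem in Bergman spaces. The main work is to solve this problem, and it has two parts. First, we show that the only obstructions come from the $\PP^1$-fibrations of $G/B$. Here we use a weight close to a log canonical threshold. The idea of detecting the codimension of a stratum by the growth of weighted norms appears in work of Chan and Choi \cite{CC}. Second, we separate these obstructions by commuting projections. This step is modelled on Kollár's splitting of direct images \cite{Kol} and Takegoshi's treatment of it by harmonic forms \cite{Tg}. Since we do not know that $\db$ has closed range, we carry it out in an ultrapower.

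\section{Preliminaries}

\subsection{Flag manifolds}\label{sec:flag}
Take $G$ simply connected, with maximal torus and Borel subgroup $T\subset B$ and a compatible maximal compact subgroup $G_c$. Give $\fg$ a $G_c$-invariant Hermitian product, so that the root spaces and $\ft$ are mutually orthogonal. Let $S$ be the set of simple reflections. A subset $I\subset S$ determines a parabolic subgroup $P_I\supset B$, its Weyl group $W_I$, and $X_I=G/P_I$. Throughout, $X=X_J$, and $d_I=\dim P_I/P_J$ for $I\supset J$.

Put $Y=G/B$, $N=\dim Y$, and let $o\in Y$ be the base point. Write $\pi_I\colon Y\to X_I$ for the projection. The fibres of $\pi_s=\pi_{\{s\}}$ are copies of $\PP^1$, called \emph{$s$-lines}. Let $T_s$ be their tangent bundle and $K_s=T_s^*$. Two points in a fibre of $\pi_I$ can be joined by a chain of $s$-lines with $s\in I$. The ample line bundle $L$ with $L^2=K_Y^{-1}$ has degree one on every $s$-line. Line bundles carry $G_c$-invariant metrics. The curvature form $\omega$ of $K_Y^{-1}$ is our Kähler form on $Y$, and $\operatorname{Ric}\omega=\omega$.

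For $x\in X_I$ let $\fp_x\subset\fg$ be the isotropy algebra. The bundle $E_I$ with fibres $\fp_x^*$ fits into
\begin{equation}\label{eq:taut}
 0\to T^*_{X_I}\to\fg^*\otimes\cO\to E_I\to0 ,
\end{equation}
so $\det E_I=K_{X_I}^{-1}$. We view elements of $S^kE_I$ as homogeneous polynomials on $\fp_x$, and use the same symbol for the pull-back to $Y$. Restriction of polynomials gives holomorphic bundle maps on $Y$, written $f\mapsto f|_{\fp_I}$, and $f\mapsto f|_\fb$ when $I=\emptyset$.

We need some facts on Bott--Samelson varieties \cite[Chapter~2]{BK}. Let $s_1\cdots s_l$ be a reduced word for the longest element of $W_I$. The chains $(o=y_0,y_1,\dots,y_l)$ with $\pi_{s_i}(y_{i-1})=\pi_{s_i}(y_i)$ form a smooth projective variety $\Sigma$, and $\theta=y_l$ is a birational morphism onto $P_I/B$. The divisors $\Sigma_i=\{y_{i-1}=y_i\}$ cross normally and form a basis of the Picard group. Their union is the preimage of the complement of the open $B$-orbit, and $\theta$ is an isomorphism over that orbit. For $I=S$,
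\begin{equation}\label{eq:canon}
 K_\Sigma\simeq\cO\bigl(-\textstyle\sum_i\Sigma_i\bigr)\otimes\theta^*L^{-1}.
\end{equation}

For a homogeneous bundle $F$ on $Y$ put $\Phi_IF=\pi_I^*\pi_{I*}F$, with its evaluation map $\ev\colon\Phi_IF\to F$. Since $\theta$ is birational, $H^0(\Sigma,\theta^*F)=H^0(P_I/B,F)$. Hence
\begin{equation}\label{eq:word}
 \Phi_{s_1}\cdots\Phi_{s_l}F=\Phi_IF,
\end{equation}
compatibly with evaluation.

For $I\supset J$, choose a homogeneous basis $\mathcal C_I$ of the free $\CC[\ft]^{W_I}$-module $\CC[\ft]^{W_J}$. By Borel's description of $H^*(P_I/P_J)$, the degrees that occur in $\mathcal C_I$ are exactly $0,1,\dots,d_I$. By Chevalley's theorem for the Levi quotient, each $c\in\mathcal C_I$ defines a $P_J$-invariant polynomial on $\fp_J$. It thus defines an invariant section of $S^{\deg c}E_J$.

\begin{lemma}\label{lem:basis}
The map $(f_c)\mapsto\sum_c c\,f_c|_{\fp_J}$ induces an isomorphism
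\[
 \bigoplus_{c\in\mathcal C_I,\ \deg c\le k}S^{k-\deg c}E_I\ \simeq\ \Phi_I(S^kE_J).
\]
\end{lemma}
\begin{proof}
The fibre of $\bigoplus_k\Phi_I(S^kE_J)$ at $o$ is the ring of regular functions on $\{(x,\xi):x\in P_I/P_J,\ \xi\in\fp_x\}$. This variety maps properly to $\fp_I\times_{\ft/W_I}\ft/W_J$, and the map is bijective over the regular semisimple locus. By Kostant \cite{Kos}, applied to the Levi quotient, $\fp_I\to\ft/W_I$ is flat with irreducible normal fibres. As $\ft/W_J$ is smooth, the fibre product is a normal variety. The ring in question is therefore $\CC[\fp_I]\otimes_{\CC[\ft]^{W_I}}\CC[\ft]^{W_J}=\bigoplus_c c\,\CC[\fp_I]$.
\end{proof}

\subsection{\texorpdfstring{$L^2$}{L2} estimates}
Let $D$ be a proper pseudoconvex open subset of a flag manifold. Following Hirschowitz \cite{Hir}, put
\[
 \delta(x)=\sup\{r:e^\xi x\in D\text{ for all }\xi\in\fg\text{ with }|\xi|<r\}.
\]
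Over a coordinate ball in $D$, the set $\{(x,\xi):e^\xi x\in D\}$ is locally pseudoconvex, hence pseudoconvex. So $\max(0,-\log\delta)$ is a plurisubharmonic exhaustion of $D$. Convolving it over $G$ and taking regular sublevel sets, we exhaust $D$ by smoothly bounded pseudoconvex open sets $D_\nu$ that have smooth plurisubharmonic exhaustions.

We use the following cases of Demailly's theorem \cite[Théorèmes~4.1 and~5.1]{Dem}.

\begin{theorem}[Demailly]\label{thm:dem}
Let $(M,\omega)$ be a Kähler manifold with a smooth plurisubharmonic exhaustion. Let $F$ be a Hermitian holomorphic bundle such that the curvature of $F\otimes K_M^{-1}$ is at least $\eps\omega\otimes\mathrm{Id}$ in the sense of Nakano, with $\eps>0$. If $F$ is a line bundle, its metric may be singular. Then every $\db$-closed $F$-valued $L^2$ form $g$ of type $(0,q)$, $q\ge1$, equals $\db w$ with $\|w\|^2\le\eps^{-1}\|g\|^2$.
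\end{theorem}

By weak limits, the conclusion also holds on $D$ and on the product of $D$ with a ball. Call a bundle $F$ on a flag manifold $M$ \emph{admissible} if $F\otimes K_M^{-1}$ has a Nakano positive metric. For such a bundle, $H^q_{(2)}(D,F)=0$ for $q\ge1$, and
\begin{equation}\label{eq:near}
 \dist\bigl(u,A^2(D,F)\bigr)\le C\|\db u\|\qquad(u\in\Dom\db).
\end{equation}

For an $F$-valued $(0,1)$-form $\alpha$ on $D\subset Y$, define the section $\alpha^\sharp$ of $T_Y\otimes F$ by $\alpha=\iota_{\alpha^\sharp}\omega$. Let $\Theta$ be the Nakano curvature form of $F\otimes K_Y^{-1}$, regarded as a Hermitian form on $T_Y\otimes F$.

\begin{lemma}\label{lem:bochner}
If $\Theta\ge0$ and $\alpha\in\ker\db\cap\Dom\db^*$, then
\[
 \|\db\alpha^\sharp\|^2+\int_D\Theta(\alpha^\sharp)\le C\|\db^*\alpha\|^2,
\]
where $C$ depends only on normalizations.
\end{lemma}
\begin{proof}
On $D_\nu$ this is the Bochner--Kodaira--Morrey--Kohn formula \cite{Siu} with the nonnegative boundary term dropped. Let $\Gamma$ and $\Gamma_\nu$ be the graphs of $\db$ on sections over $D$ and $D_\nu$. The pair $\zeta=(-\db^*\alpha,\alpha)$ is orthogonal to $\Gamma$. Let $\zeta_\nu$ be the projection of $\zeta|_{D_\nu}$ onto $\Gamma_\nu$, extended by zero. All weak limit points of $(\zeta_\nu)$ lie in $\Gamma$, so $\|\zeta_\nu\|^2=\langle\zeta_\nu,\zeta\rangle\to0$. On $D_\nu$ we have $\zeta-\zeta_\nu=(-\db^*\alpha_\nu,\alpha_\nu)$ with $\alpha_\nu\in\ker\db\cap\Dom\db^*$. Apply the inequality to $\alpha_\nu$ and use lower semicontinuity.
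\end{proof}

\subsection{The curvature of the isotropy bundle}
The next lemma is a variant of Berndtsson's theorem on $S^kE\otimes\det E$ for ample $E$ \cite{Ber}. We do not assume ampleness, and compute directly.

\begin{lemma}\label{lem:nakano}
For every $k\ge0$, the bundle $S^kE_I$ is admissible on $X_I$.
\end{lemma}
\begin{proof}
Fix $x$, write $\fp=\fp_x$, and choose a basis $(v_i)$ of $\fg/\fp=T_xX_I$. The second fundamental form of $E_I^*\subset\fg\otimes\cO$ is given by $b_i\xi=-\operatorname{ad}(\xi)v_i\in\fg/\fp$. The curvature of $E_I^*$ is $-b_j^*b_i$. So the curvature $\Theta_{i\bar j}$ of $S^kE_I\otimes\det E_I$ sends a polynomial $f$ on $\fp$ to
\[
 df(b_j^*b_i\xi)+\operatorname{tr}(b_j^*b_i)f=\sum_a\frac{\partial}{\partial\xi_a}\bigl((b_j^*b_i\xi)_af\bigr).
\]
Up to a constant, the metric of $S^kE_I$ is the $L^2$ product for the Gaussian measure on $\fp$. Integration by parts gives
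\[
 \sum_{i,j}\langle\Theta_{i\bar j}f_i,f_j\rangle
 =\int_\fp\Bigl|\operatorname{ad}(\xi)\sum_if_i(\xi)v_i\Bigr|^2e^{-|\xi|^2}\,d\xi .
\]
For regular $\xi$ in a Cartan subalgebra of $\fp$, and hence for generic $\xi\in\fp$, the map $\operatorname{ad}(\xi)$ is invertible on $\fg/\fp$. The integral is therefore positive unless all $f_i$ vanish.
\end{proof}

\begin{corollary}\label{cor:koszul}
Let $\Omega\subsetneq X$ be pseudoconvex. Then $\hL pq(\Omega)=0$ for $p<q$, and for $p\ge1$
\begin{equation}\label{eq:coker}
 \hL pp(\Omega)\simeq A^2(\Omega,S^pE_J)\big/\fg^*\cdot A^2(\Omega,S^{p-1}E_J).
\end{equation}
For $u\in A^2(\Omega)$ and $c\in H^0(X,S^pE_J)$, the class of $uc$ corresponds to the product of $u$ and a class in $H^{p,p}(X)$.
\end{corollary}
\begin{proof}
The Koszul complex of \eqref{eq:taut} is the exact sequence
\[
 0\to\textstyle\bigwedge^pT_X^*\to\bigwedge^p\fg^*\otimes\cO\to\bigwedge^{p-1}\fg^*\otimes E_J\to\dots\to\fg^*\otimes S^{p-1}E_J\to S^pE_J\to0 .
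\]
A short exact sequence of bundles on $X$ splits smoothly, so it gives a short exact sequence of $L^2$ complexes on $\Omega$. By Lemma~\ref{lem:nakano}, the terms after $\bigwedge^pT_X^*$ have no higher $L^2$ cohomology. Thus $\hL p\bullet(\Omega)$ is the cohomology of the complex of their Bergman spaces. The same holds on $X$, and multiplication by $u$ maps the smooth Dolbeault complexes of $X$ to the $L^2$ complexes of $\Omega$, compatibly with all bundle maps.
\end{proof}

\subsection{Polar sets and the top degree}
The following lemma is standard and needs no pseudoconvexity.

\begin{lemma}\label{lem:top}
Let $K$ be a proper closed subset of a compact connected Kähler manifold $(M,\omega)$ of dimension $n$, and let $\Omega=M\setminus K$.
\begin{enumerate}
\item If $K$ is not locally polar, then $\hL nn(\Omega)=0$.
\item If $K$ is locally polar and $O\subset M$ is open, an equation $\db u=v$ between $L^2$ forms on $O\setminus K$ holds on $O$. In particular $\hL pp(\Omega)=H^{p,p}(M)\ne0$ for $0\le p\le n$.
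\end{enumerate}
\end{lemma}
\begin{proof}
The set $K$ is locally polar exactly when it has zero $W^{1,2}$-capacity, that is, when there are $\chi_j\in C_c^\infty(\Omega)$ with $\chi_j\to1$ in $W^{1,2}(M)$. For (ii), test the equation against $\chi_j\phi$, where $\phi$ is a test form on $O$. In case (i), Rellich's theorem gives $\|f\|\le C\|df\|$ on $C_c^\infty(\Omega)$. On this space $\|\db^*(f\omega^n)\|$ is a constant multiple of $\|df\|$. Test forms are a core for the adjoint of the maximal $\db$. So $\db^*$ is bounded below in bidegree $(n,n)$, and $\db$ maps onto $L^2_{n,n}$.
\end{proof}

\section{Proof of the Main Theorem}

In this section $D=\pi_J^{-1}(\Omega)\subset Y$. It is pseudoconvex, and pull-back identifies $A^2(\Omega)$ with $A^2(D)$.

\subsection{Approximate extension}
We first show that a holomorphic family of polynomials on the Borel subalgebras almost extends to $\fg$ if it almost extends to each minimal parabolic subalgebra.

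Let $\sigma$ be a nonzero $G$-invariant section of $L\boxtimes L$ on $Y\times Y$. The divisor $\Delta$ of $\sigma(o,\cdot)$ is the complement of the open $B$-orbit. Identifying $L_{e^\xi y}$ with $L_y$ by $e^{-\xi}$, we obtain a holomorphic section
\[
 \varsigma(y,\xi)=\sigma(y,e^\xi y)
\]
of $K_Y^{-1}$ on $Y\times\fg$. Its norm is $G_c$-invariant. Choose a ball $U'\subset\fg$ about $0$ on which $\xi\mapsto e^\xi o$ is a submersion, and in which the preimage of each $P_I/B$ is $\fp_I\cap U'$. Let $U\Subset U'$ be a concentric ball. For $0<\eps<1$ put
\[
 |\phi|_\eps^2=\int_U|\phi(\xi)|^2\,|\varsigma(o,\xi)|^{-2+2\eps}\,d\xi .
\]
Unadorned norms of polynomials are fixed Hermitian norms.

\begin{lemma}\label{lem:growth}
Fix $k\ge0$. The following hold with $C$ independent of $\eps$.
\begin{enumerate}
\item If $\phi\in\cO(U)$ has Taylor term $\phi_k$ of degree $k$ at $0$, then $|\phi_k|\le C|\phi|_\eps$ and $\bigl|\phi_k|_\fb\bigr|^2\le C\eps^N|\phi|_\eps^2$.
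\item If $\phi\in S^k\fg^*$ vanishes on $\fb$, then
\[
 |\phi|_\eps^2\le C\eps^{1-N}\sum_{s\in S}\bigl|\phi|_{\fp_s}\bigr|^2+C\eps^{2-N}|\phi|^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta\colon\Sigma\to Y$ be the Bott--Samelson map of a reduced word $s_1\cdots s_N$. Write $\theta^*\Delta=\sum m_i\Sigma_i$, with $m_i\ge1$. The Jacobian divisor of $\theta$ is supported on $\bigcup\Sigma_i$. By \eqref{eq:canon} it is linearly equivalent to $\sum(m_i-1)\Sigma_i$. The classes of the $\Sigma_i$ are independent, so these two divisors are equal.

Let $\tau\colon U'\times_Y\Sigma\to U'$ be the base change of $\theta$. It is a proper modification with smooth source. Let $r_i$ be the pull-back of the norm of a section defining $\Sigma_i$. The divisors $\{r_i=0\}$ cross normally. Over $U$, uniformly in $\eps$,
\begin{equation}\label{eq:measure}
 \tau^*\bigl(|\varsigma(o,\xi)|^{-2+2\eps}d\xi\bigr)\asymp\prod_{i=1}^Nr_i^{-2+2\eps m_i}\,dV .
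\end{equation}
The intersection of all these divisors maps isomorphically onto $\fb\cap U'$. The intersection of all but the $i$th maps into $\fp_{s_i}$.

(i) The first inequality is Cauchy's estimate, since the weight is bounded below. Near the point of the full intersection above $0$, take polydisc coordinates $(z,\eta)$ with $r_i\asymp|z_i|$. The mean value inequality in $z$ and \eqref{eq:measure} give
\[
 \eps^{-N}\int_{z=0}|\phi\circ\tau|^2\,d\eta\le C|\phi|_\eps^2 .
\]
Now apply Cauchy's estimate on $\fb$.

(ii) Let $\Lambda=\bigcup_s\fp_s$. Comparing $\phi(\xi)$ with the value at a nearest point of $\Lambda$, we get
\[
 |\phi(\xi)|\le C\dist(\xi,\fb)\max_s\bigl|\phi|_{\fp_s}\bigr|+C\dist(\xi,\Lambda)\,|\phi|\qquad(\xi\in U).
\]
Over $U$ we have
\[
 \dist(\tau,\fb)^2\le C\sum_ir_i^2,\qquad
 \dist(\tau,\Lambda)^2\le C\min_i\max_{j\ne i}r_j^2\le C\sum_{i<j}r_ir_j .
\]
Against \eqref{eq:measure}, the integral of $r_i^2$ is $O(\eps^{1-N})$, and that of $r_ir_j$ with $i\ne j$ is $O(\eps^{2-N})$.
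\end{proof}

\begin{lemma}\label{lem:extend}
Let $g\in\Dom\db$ be an $S^k\fg^*$-valued function on $D$ such that $g|_\fb$ is holomorphic. For $0<\eps<1$ there is $h\in A^2(D)\otimes S^k\fg^*$ with $\|h-g\|\le C_\eps\|\db g\|$ and
\begin{equation}\label{eq:extend}
 \bigl\|(h-g)|_\fb\bigr\|^2\le C\sum_{s\in S}\bigl\|\db(g|_{\fp_s})\bigr\|^2+C\eps\|\db g\|^2 .
\end{equation}
The constants do not depend on $g$, and $C$ does not depend on $\eps$.
\end{lemma}
\begin{proof}
Regard $g$ as a function on $D\times U$, holomorphic in $\xi$. Use the Kähler form $\widetilde\omega=\omega+i\partial\db|\xi|^2$ and the weight $\psi=(1-\eps)\log|\varsigma|^2+|\xi|^2$. Since $i\partial\db\log|\varsigma|^2\ge-\omega$, we have $i\partial\db\psi+\operatorname{Ric}\widetilde\omega\ge\eps\widetilde\omega$.

By $G_c$-invariance, Lemma~\ref{lem:growth} applies at every point of $Y$. The coefficients of $\db g$ are polynomials vanishing on $\fb$. Theorem~\ref{thm:dem} and Lemma~\ref{lem:growth}(ii) therefore give $w$ with $\db w=\db g$ and
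\[
 \int_{D\times U}|w|^2e^{-\psi}\le C\eps^{-N}\sum_s\bigl\|\db(g|_{\fp_s})\bigr\|^2+C\eps^{1-N}\|\db g\|^2 .
\]
The function $g-w$ is holomorphic. Let $h$ be its Taylor term of degree $k$ in $\xi$. For almost every $y$, the polynomial $g(y)-h(y)$ is the Taylor term of degree $k$ of $w(y,\cdot)$. Both estimates follow from Lemma~\ref{lem:growth}(i).
\end{proof}

\subsection{Asymptotically holomorphic sections}
Fix a free ultrafilter on $\mathbb N$. Limits of sequences indexed by $j$ are taken along it. The \emph{ultrapower} of a Hilbert space is the Hilbert space of bounded sequences modulo null sequences, with $\langle[u_j],[v_j]\rangle=\lim\langle u_j,v_j\rangle$. The ultrapower of a closed subspace is a closed subspace.

For a holomorphic bundle $F$ on $Y$, let $\bL(F)$ be the ultrapower of $L^2(D,F)$. Let $\bA(F)\subset\bL(F)$ consist of the classes of sequences that are bounded in the graph norm and satisfy $\|\db u_j\|\to0$. It is closed, because the ultrapower of the graph of $\db$ is closed. Holomorphic bundle maps act on the spaces $\bA(F)$. We use two further properties.
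\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3.2em]
\item If $F$ is admissible, $\bA(F)$ is the ultrapower of $A^2(D,F)$. This follows from \eqref{eq:near}.
\item If $F'\subset F$ is a holomorphic subbundle, then $\bA(F')=\bA(F)\cap\bL(F')$. Indeed, for an element of the right side, the image of $u_j$ in $F/F'$ tends to zero in the graph norm, and we can subtract its lift by a smooth splitting.
\end{enumerate}

Fix $s\in S$. Call a homogeneous bundle \emph{$s$-negative} if it has no nonzero holomorphic section on an $s$-line. Let $\bN_s\subset\bL(\cO)$ be the closed span of the elements $\phi(h)$, where $F$ is $s$-negative, $h\in\bA(F)$, and $\phi$ is a smooth section of $F^*$ on $Y$. Let $\Pi_s$ be the orthogonal projection onto $\bN_s^\perp$.

Since $\bN_s$ is stable under multiplication by $C^\infty(Y)$, which is closed under conjugation, $\Pi_s$ commutes with these multiplications. It therefore acts on each $\bL(F)$, by
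\[
 \Pi_su=\sum_ae_a\,\Pi_s\bigl(e^a(u)\bigr),\qquad\text{where }\ \mathrm{Id}_F=\sum_ae_a\otimes e^a
\]
is any finite expansion in smooth sections. This action commutes with all smooth bundle maps, and it is an orthogonal projection for every metric on $F$. By construction,
\begin{equation}\label{eq:neg}
 \Pi_s\bA(F)=0\qquad\text{if $F$ is $s$-negative}.
\end{equation}
If $s\in J$, then $D$ is a union of $s$-lines. The elliptic estimate on each line gives $\|u\|\le C\|\db u\|$ for sections of an $s$-negative bundle. Hence $\bN_s=0$ and $\Pi_s=\mathrm{Id}$ for $s\in J$.

Let $\vartheta$ be the $K_s$-valued $(0,1)$-form obtained from $\omega$ through $T_Y^*\to K_s$. It is $\db$-closed, has constant length, and generates $H^1(\ell,K_\ell)$ on each $s$-line $\ell$. It vanishes on the orthogonal complement of $\overline{T_s}$. So the pointwise product of a form with a multiple of $\vartheta$ depends only on the restriction of that form to the $s$-lines.

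Let $V$ be an admissible bundle on $X_s$. Write $\bZ$ for the ultrapower of the space of $\db$-closed $L^2$ forms of type $(0,1)$ on $D$ with values in $K_s\otimes\pi_s^*V$. Let $\bB\subset\bZ$ be the closure of the set of classes $[\db v_j]$ with $(v_j)$ bounded in the graph norm.

\begin{lemma}\label{lem:harmonic}
Every $\alpha\in\bZ$ orthogonal to $\bB$ has the form $\alpha=\vartheta u$, with $u\in\bA(\pi_s^*V)$ and $\Pi_su=u$.
\end{lemma}
\begin{proof}
Represent $\alpha$ by closed forms $\alpha_j$. Let $(v_j,\db v_j)$ be the projection of $(0,\alpha_j)$ onto the graph of $\db$. Its squared norm is $\langle\alpha_j,\db v_j\rangle$, which tends to zero. Moreover $\db^*(\alpha_j-\db v_j)=v_j$. We may thus assume that $\alpha_j\in\ker\db\cap\Dom\db^*$ and $\db^*\alpha_j\to0$.

We have $K_s\otimes\pi_s^*V\otimes K_Y^{-1}=\pi_s^*(V\otimes K_{X_s}^{-1})$. Its Nakano form is semipositive, with kernel the tensors tangent to the $s$-lines. By Lemma~\ref{lem:bochner} and (A2), $\alpha^\sharp$ belongs to $\bA(T_s\otimes K_s\otimes\pi_s^*V)=\bA(\pi_s^*V)$. Calling this element $u$, we have $\alpha=\vartheta u$.

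Let $F$ be $s$-negative, $h\in\bA(F)$, and let $\phi\colon F\to\pi_s^*V$ be a smooth bundle map. By Serre duality, $F^*\otimes K_s\otimes\pi_s^*V$ has no $H^1$ on the $s$-lines. The fibrewise Green operator gives a smooth section $\psi$ of this bundle with $\db\psi=\vartheta\phi$ on every $s$-line. Since $(\db\psi)(h)=[\db(\psi h_j)]\in\bB$,
\[
 0=\langle(\db\psi)(h),\vartheta u\rangle=|\vartheta|^2\langle\phi(h),u\rangle .
\]
So all components of $u$ are orthogonal to $\bN_s$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $F$ be a homogeneous bundle on $Y$.
\begin{enumerate}
\item $\Pi_s$ preserves $\bA(F)$, and $\ev\colon\Pi_s\bA(\Phi_sF)\to\Pi_s\bA(F)$ is bijective.
\item The projections $\Pi_s$, $s\in S$, commute.
\item If $u\in\Pi_s\bA(\cO)$, the support of the measure $\mu(\phi)=\langle\phi u,u\rangle$ on $Y$ is a union of $s$-lines.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $V=\pi_{s*}F$ and $F^+=L^{-1}\otimes\Phi_s(L\otimes F)$. The bundle $F^+$ is a sum of copies of $\cO(-1)$ on each $s$-line, so it is $s$-negative. Call $F$ \emph{good} if it is globally generated on $s$-lines, $F$ and $F^+$ are admissible on $Y$, and $V$ is admissible on $X_s$. Any $F$ becomes good after tensoring with a high power of $L$ and then with a sufficiently high power of $\pi_s^*K_{X_s}^{-1}$. Here we use $F^+\otimes K_Y^{-1}=L\otimes\pi_s^*\pi_{s*}(L\otimes F)$.

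(i) Suppose first that $F$ is good. Evaluation $F^+\to F$ is onto, and its kernel is a sum of copies of $\cO(-2)$ on each $s$-line. Since $F^+$ has no cohomology on these lines, the connecting map identifies $V$ with $R^1\pi_{s*}$ of the kernel. Trivializing $R^1\pi_{s*}K_s$ by $\vartheta$, we get an exact sequence
\[
 0\to K_s\otimes\pi_s^*V\to F^+\to F\to0
\]
whose connecting map on each $s$-line is multiplication by $[\vartheta]$. Let $\lambda\colon F\to F^+$ be a smooth splitting and $b=\db\lambda$. The form $b\circ\ev-\vartheta\,\mathrm{Id}$ is $\db$-closed, and it is exact on each $s$-line. As $\pi_{s*}K_s=0$, the Leray sequence shows that it equals $\db\kappa$ for a smooth section $\kappa$ of $K_s\otimes\operatorname{End}\pi_s^*V$.

Let $f\in\bA(F)$. By (A1), $bf\in\bZ$. Lemma~\ref{lem:harmonic} gives
\[
 bf=\beta+\vartheta u,\qquad\beta\in\bB,\quad\vartheta u\perp\bB,\quad u\in\bA(\Phi_sF),\quad\Pi_su=u .
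\]
Given $\delta>0$, choose $(v_j)$, bounded in the graph norm, with $\|\beta-[\db v_j]\|\le\delta$. The sections
\[
 g_j=\lambda(f_j-\ev u_j)+\kappa u_j-v_j
\]
of $F^+$ lift $f_j-\ev u_j$ and satisfy $[\db g_j]=\beta-[\db v_j]$. By \eqref{eq:near}, $[g_j]$ lies within $C\delta$ of $\bA(F^+)$, which $\Pi_s$ annihilates. So $\|\Pi_s(f-\ev u)\|\le C\delta$ for every $\delta$, and
\begin{equation}\label{eq:proj}
 \Pi_sf=\ev u .
\end{equation}
This proves invariance and surjectivity for good $F$.

Any homogeneous $F$ is a homogeneous subbundle of a good bundle $F_1=F\otimes H\otimes H^0(Y,H)^*$, for a suitable ample line bundle $H$. Invariance for $F$ follows from (A2). The kernel of $\ev\colon\Phi_sF\to F$ is always $s$-negative, so (A2) and \eqref{eq:neg} give injectivity for every $F$. Finally, $f\in\Pi_s\bA(F)$ equals $\ev u$ for some $u\in\Pi_s\bA(\Phi_sF_1)$. By injectivity for $F_1/F$, the image of $u$ in $\bA(\Phi_s(F_1/F))$ is zero. Since $\Phi_s$ is left exact, (A2) gives $u\in\bA(\Phi_sF)$.

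(ii) For a generator $\phi(h)$ of $\bN_s$ and $t\in S$, we have $\Pi_t\phi(h)=\phi(\Pi_th)\in\bN_s$ by (i). An orthogonal projection that preserves $\bN_s$ commutes with $\Pi_s$.

(iii) Choose $a$ so large that $F=\pi_s^*K_{X_s}^{-a}$ is good. Then $\Phi_sF=F$ and $\ev$ is the identity. For $e\in H^0(Y,F)$, formula \eqref{eq:proj} applied to $f=eu$ shows that $\vartheta eu\perp\bB$. If $\phi\in C^\infty(Y)$ has mean zero on every $s$-line, there is a smooth section $\psi$ of $K_s$ with $\db\psi=\phi\vartheta$ on these lines. Hence
\[
 0=\langle(\db\psi)eu,\vartheta eu\rangle=|\vartheta|^2\mu(\phi|e|^2).
\]
The sum of $|e|^2$ over an orthonormal basis is a positive constant, by invariance. So $\mu(\phi)=0$. The positive measure $\mu$ is therefore unchanged by averaging over $s$-lines, which gives the assertion.
\end{proof}

For $I\subset S$ and homogeneous $F$, put
\[
 \bA_I(F)=\prod_{s\in I}\Pi_s\prod_{s\notin I}(1-\Pi_s)\,\bA(F).
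\]
By Lemma~\ref{lem:split} and the fact that $\Pi_s=\mathrm{Id}$ for $s\in J$,
\begin{equation}\label{eq:decomp}
 \bA(F)=\bigoplus_{I\supset J}\bA_I(F),
\end{equation}
and this decomposition is respected by holomorphic bundle maps. For $s\in I$, evaluation maps $\bA_I(\Phi_sF)$ bijectively onto $\bA_I(F)$. By \eqref{eq:word}, the same holds with $\Phi_I$ in place of $\Phi_s$. Lemma~\ref{lem:basis} now shows that every $f\in\bA_I(S^kE_J)$ has a unique expansion
\begin{equation}\label{eq:expand}
 f=\sum_{c\in\mathcal C_I,\ \deg c\le k}c\,f_c|_{\fp_J},\qquad f_c\in\bA_I(S^{k-\deg c}E_I).
\end{equation}

\begin{lemma}\label{lem:dense}
If $f\in\bA_I(S^kE_I)$, then $f|_\fb$ lies in the closure of $\{h|_\fb:h\in\bA(\cO)\otimes S^k\fg^*\}$.
\end{lemma}
\begin{proof}
We may assume $k\ge1$. By (A1) and Lemma~\ref{lem:nakano}, $f|_\fb$ is represented by holomorphic sections $f^0_j$ of $S^kE_\emptyset$. Fix $\delta>0$. We claim that for each $s$ there are sections $g_{s,j}$ of $S^kE_s$, bounded in the graph norm, with
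\[
 g_{s,j}|_\fb=f^0_j,\qquad\lim\|\db g_{s,j}\|\le\delta .
\]
If $s\in I$, take a sequence representing $f|_{\fp_s}$ whose $\db$ tends to zero. Its restriction to $\fb$ differs from $f^0_j$ by a sequence tending to zero in the graph norm. Subtract a smooth lift of that difference.

If $s\notin I$, let $\lambda$ be a smooth splitting of
\[
 0\to K_s\otimes S^{k-1}E_s\to S^kE_s\to S^kE_\emptyset\to0 .
\]
The bundle $V=S^{k-1}E_s$ is admissible on $X_s$. The element $\beta=[(\db\lambda)f^0_j]\in\bZ$ satisfies $\Pi_s\beta=0$, because $\Pi_sf=0$. By Lemma~\ref{lem:harmonic}, $\Pi_s$ fixes the orthogonal complement of $\bB$ in $\bZ$. Hence $\beta\in\bB$, and we take $g_{s,j}=\lambda f^0_j-v_j$ with $\|\beta-[\db v_j]\|\le\delta$. This proves the claim.

At each point of $Y$, extend $f^0_j$ and $g_{s,j}$ to polynomials $\tilde f_j$ and $\tilde g_{s,j}$ on $\fg$ by composing with the orthogonal projections onto $\fb$ and $\fp_s$. For $t\ne s$ these two projections agree on $\fp_t$. Therefore
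\[
 g_j=\tilde f_j+\sum_s(\tilde g_{s,j}-\tilde f_j)
\]
satisfies $g_j|_{\fp_s}=g_{s,j}$ for all $s$. This sequence is bounded in the graph norm, by a constant depending on $\delta$. Choose $\eps$ with $\eps\sup_j\|\db g_j\|^2\le\delta^2$. Lemma~\ref{lem:extend} gives a bounded sequence $h_j\in A^2(D)\otimes S^k\fg^*$ with $\lim\|h_j|_\fb-f^0_j\|\le C\delta$, where $C$ is independent of $\delta$.
\end{proof}

\subsection{The diagonal groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is in Corollary~\ref{cor:koszul}. Parts (ii) and (iii) are clear in degree $p=0$, so let $p\ge1$. Since $1\in\bA(\cO)$, we may choose $I_0\supset J$ with $\bA_{I_0}(\cO)\ne0$ and with $d=d_{I_0}$ as large as possible.

\emph{Surjectivity, and vanishing for $p>d$.} Put
\[
 R=\begin{cases}H^0(X,S^pE_J),&p\le d,\\ \fg^*\cdot H^0(X,S^{p-1}E_J),&p>d,\end{cases}
\]
and consider the multiplication map
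\[
 \mathsf m\colon A^2(\Omega)\otimes R\to A^2(\Omega,S^pE_J).
\]
By Corollary~\ref{cor:koszul}, surjectivity of $\mathsf m$ gives both (ii) and the vanishing for $p>d$.

Let $f$ belong to the ultrapower of $A^2(\Omega,S^pE_J)$. Pull it back to $\bA(S^pE_J)$ and apply \eqref{eq:decomp} and \eqref{eq:expand}. This gives
\[
 f|_\fb=\sum_{I\supset J}\ \sum_{c\in\mathcal C_I,\ \deg c\le p}(c|_\fb)\,f_{I,c}|_\fb,\qquad f_{I,c}\in\bA_I(S^{p-\deg c}E_I).
\]
If $p>d$, the terms with $\deg c=p$ vanish. Indeed, for such a term $d_I\ge p>d$, so $\bA_I(\cO)=0$. Apply Lemma~\ref{lem:dense} to each remaining $f_{I,c}$. By (A1), $\bA(\cO)$ is the ultrapower of $A^2(\Omega)$. We conclude that $f|_\fb$ is a limit of elements $[\mathsf mh_j]|_\fb$ with $(h_j)$ bounded.

The Borel subalgebras of $\fp_x$ cover $\fp_x$. By finite dimensionality and homogeneity, restriction to $\fb$ is thus bounded below, in $L^2$, on sections pulled back from $\Omega$. Hence the ultrapower of $\mathsf m$ has dense range. If $\mathsf m$ were not onto, there would be unit vectors $f_j$ with $\mathsf m^*f_j\to0$. Then $[f_j]$ would be a unit vector orthogonal to that range. So $\mathsf m$ is onto.

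\emph{Nonvanishing for $p\le d$.} Choose $c\in\mathcal C_{I_0}$ of degree $p$ and $0\ne u\in\bA_{I_0}(\cO)$. Suppose that $\hL pp(\Omega)=0$. By \eqref{eq:coker} and the open mapping theorem,
\[
 cu=\sum_az_af_a,\qquad f_a\in\bA(S^{p-1}E_J),
\]
where $(z_a)$ is a basis of $\fg^*$. Projecting by \eqref{eq:decomp}, we may assume that $f_a\in\bA_{I_0}(S^{p-1}E_J)$. The expansions \eqref{eq:expand} of the $f_a$ involve only basis elements of degree less than $p$. Multiplying them by the $z_a$ and summing gives an expansion of $cu$ in which $c$ does not occur. Uniqueness forces $u=0$, a contradiction.

\emph{A fibre in the closure.} For this same $u$, the measure $\mu$ of Lemma~\ref{lem:split}(iii) has mass $\|u\|^2>0$ and is supported in $\overline D$. Its support is a union of $s$-lines for every $s\in I_0$, so it contains a fibre of $\pi_{I_0}$. Hence $\overline\Omega$ contains a fibre of $X\to X_{I_0}$. This completes (iii).

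By (iii) and Lemma~\ref{lem:top}, $d=n$ if and only if $K$ is locally polar. Pluripolar sets are polar. For the converse we use, as Takakura does, Sadullaev's theorem that a closed polar subset of $\CC^n$ with pseudoconvex complement is pluripolar (see \cite[\S1]{Tak}). It applies in the translates of the open cell, which are copies of $\CC^n$ covering $X$. This proves (iv). The last assertion of the theorem is proved in Example~\ref{ex:stein}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
A locally polar complement always gives nonvanishing, by Lemma~\ref{lem:top}. For a flag manifold, the first assertion follows from Theorem~\ref{thm:main}, and $m(M)=0$ exactly when $b_2(M)=1$. Otherwise, by Borel and Remmert \cite{BR}, $M=A\times X'$, where $A$ is a complex torus of positive dimension and $X'$ is a flag manifold or a point. Lemma~\ref{lem:top} settles $p=n$, and Example~\ref{ex:torus} settles $p<n$. In this case each of the conditions $m(M)=0$ and $b_2(M)=1$ says that $M$ is an elliptic curve.
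\end{proof}

\section{Examples}

In this section $\omega$ is any Kähler form on the ambient manifold.

\begin{example}[Every fibre dimension occurs]\label{ex:stein}
Let $\pi\colon X\to X_I$ be a homogeneous fibration, and let $O\simeq\CC^n$ be the open cell of $X$. Its complement is a hypersurface, hence locally polar. If $I=S$, then $d(O)=n=d_I$.

Otherwise choose a small coordinate ball $B'$ in $X_I$, with closure in the chart, and put $\Omega=\pi^{-1}(B')\cap O$. This is a pseudoconvex domain in $X$ and in $O$, so it is Stein. Every connected compact submanifold of $X$ contained in $\overline\Omega$ is mapped to a point by $\pi$. Hence $d(\Omega)\le d_I$.

Suppose that $d_I\ge1$ and that $\omega^{d_I}=\db v$ on $\Omega$ with $v\in L^2$. By Lemma~\ref{lem:top}(ii), the equation holds on $\pi^{-1}(B')$. Let $\eta\not\equiv0$ be a nonnegative test form of top degree on $B'$. Then $\pi^*\eta$ is closed and compactly supported, but $\int\omega^{d_I}\wedge\pi^*\eta>0$. This is a contradiction, so $d(\Omega)=d_I$.
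\end{example}

\begin{example}[A torus factor]\label{ex:torus}
Let $M=A\times X'$ as above. Choose a continuous surjective homomorphism $t\colon A\to\mathbb R/\mathbb Z$ with connected kernel. Locally $t$ is pluriharmonic, so $\Omega=\{0<t<1/2\}\times X'$ is a pseudoconvex domain. Its complement has interior points. For $1\le p<n$ and a nonzero test function $\chi\ge0$ on $(0,1/2)$, the form
\[
 \chi(t)\,i\partial t\wedge\db t\wedge\omega^{n-p-1}
\]
is closed, has compact support in $\Omega$, and pairs positively with $\omega^p$. Thus $\hL pp(\Omega)\ne0$.
\end{example}

\begin{example}[Grassmannians and complete flags]
On a Grassmannian, Corollary~\ref{cor:one} gives $\hL pp(\Omega)=0$ for all $p\ge1$ whenever the pseudoconvex domain $\Omega$ omits an open set. In particular, this holds for a Fatou--Bieberbach domain in the open cell that misses a ball, as in the projective example of \cite[\S4]{Tak}. Such a domain has no nonconstant bounded plurisubharmonic function.

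For the manifold of complete flags in $\CC^r$ we have $n=\binom r2$ and $m=\binom{r-1}2$. The polar criterion therefore holds in exactly the top $r-1$ diagonal bidegrees. When $r=3$, the possible values of $d(\Omega)$ are $0$, $1$ and $3$. So $\hL22(\Omega)$ and $\hL33(\Omega)$ always vanish together, while $\hL11(\Omega)$ can be nonzero even when they vanish.
\end{example}

\end{document}
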